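\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Pairs of congruences and hyperK\"ahler quotients]
{Einstein-Weyl spaces, pairs of congruences\\
and quotients of hyperK\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the Einstein-Weyl $3$-manifolds carrying two shear-free
geodesic congruences whose divergences and twists satisfy any two linear
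relations. They are given in closed form by the solutions of a linear equation
in two variables. In particular we find all the spaces which are quotients of
hyperK\"ahler metrics by homotheties in two ways, the hyperCR Toda spaces of
Calderbank and Tod being one case. We also show that a space which is such a
quotient in three ways is one of Ward's spaces, the round sphere, or a member
of an explicit one parameter family.
\end{abstract}
\maketitle

\section{Introduction}

The quotient of a selfdual $4$-manifold by a conformal vector field is an
Einstein-Weyl space~\cite{JT}. When the $4$-manifold is hyperK\"ahler, two
cases are especially well known. A Killing field which rotates the complex
structures leads to the $\mathrm{SU}(\infty)$ Toda field
equation~\cite{LeBrun,Ward}, and a homothety which fixes them leads to a
hyperCR space~\cite{GT}. Calderbank and Tod~\cite{CT} determined the spaces
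which are of both kinds at once. Apart from flat space, they are
\begin{equation}\label{CT}
g=|t+h|^2g_{S^2}+dt^2,\qquad \omega=-\frac{2t+h+\ol h}{|t+h|^2}\,dt,
\end{equation}
with $h$ holomorphic on an open subset of $S^2$.

A general homothety both rotates the complex structures and dilates the metric,
so these two kinds of quotient are the ends of a one parameter range. Our
purpose is to extend the classification to the whole range, and to any number
of quotient structures. We first recall how such structures are recognized in
three dimensions.

\begin{defn}
A \emph{Weyl space} is a conformal manifold $B$ with a torsion-free conformal
connection $D$. It is described by a metric $g$ (a \emph{gauge}) and a
$1$-form $\omega$ with $Dg=-2\omega\otimes g$, and it is \emph{Einstein-Weyl}
iff the symmetrized Ricci tensor of $D$ is a multiple of $g$. We write $\nabla$
for the metric connection $\nabla_XY=D_XY-\omega(X)Y$.

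If $B$ is oriented and three dimensional, a unit vector field $\chi$ is a
\emph{shear-free geodesic congruence} iff
\begin{equation}\label{sfg}
\nabla_X\chi=\tau\bigl(X-\ip{X,\chi}\chi\bigr)+\kappa\,\chi\times X
\end{equation}
for some functions $\tau$ and $\kappa$, the \emph{divergence} and
\emph{twist}. From now on, \emph{congruence} means shear-free geodesic
congruence.
\end{defn}

A change of gauge multiplies all divergences and twists by the same factor, so
linear relations between them (always with constant coefficients) have an
invariant meaning. We take $B$ to be connected and positive definite.
Einstein-Weyl spaces and their congruences are then real analytic, by the
minitwistor correspondence~\cite{Hitchin,CP}.

\begin{defn}
A congruence has \emph{constant phase} iff $\tau$ and $\kappa$ are linearly
dependent. The \emph{phase} is $b\in\R$ if $\kappa=b\tau$ and
$\tau\not\equiv0$, and is $\infty$ if $\tau\equiv0$. An Einstein-Weyl space is
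\emph{Toda} iff it has a twist-free congruence, and \emph{hyperCR} iff it has a
divergence-free one.
\end{defn}

An Einstein-Weyl space is locally the quotient of a hyperK\"ahler metric by a
holomorphic homothety iff it has a congruence of constant phase~\cite{CP,DT}. A
divergence-free congruence belongs to a $2$-sphere of such congruences, with a
common twist and meeting at constant angles; this sphere is called a hyperCR
structure.

Spaces with two congruences of constant phase have been classified for three
pairs of phases. The pair $(0,\infty)$ gives~\eqref{CT}. The pair $(0,0)$
gives, by a theorem of Calderbank~\cite{Toda}, the spaces which
Ward~\cite{Ward} built from axially symmetric harmonic functions. Two different
hyperCR structures occur only on the round sphere~\cite{GT,CP}. For other
phases, families of examples have been obtained from linear equations by
imposing an extra symmetry~\cite{CP,DT}, but we know of no classification.

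It turns out that one need not assume that either phase is constant: any two
linear relations between the divergences and twists will do. To state the
result, put $x=\tanh s$ and give $\R^3$ the $s$-dependent inner product and
vector product
\begin{equation}\label{prods}\begin{split}
\ip{a,v}&=a_1v_1+a_2v_2+x(a_1v_2+a_2v_1)+(1-x^2)a_3v_3,\\
a\times v&=(c_1-xc_2,\;c_2-xc_1,\;c_3),
\end{split}\end{equation}
where $c_1=a_2v_3-a_3v_2$ and cyclically. These are the Euclidean products,
written in a basis $\chi_1,\chi_2,\chi_1\times\chi_2$, where $\chi_1,\chi_2$
are unit vectors with $\ip{\chi_1,\chi_2}=x$.

\begin{thm}\label{Main}
Let $q,r\in\R^3$ with $q\neq0$, let $f(s,y)$ be an $\R^3$-valued solution of
the linear equation
\begin{equation}\label{lin}
f_s=q\times f_y-r\times f,
\end{equation}
and put $F=f-tr$. On the set of $(t,y,s)$ where $q\times F\neq0$, let
$$\theta=q\,dt+F\,dy+(q\times F)\,ds,\qquad
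\sigma=\frac{q\times F}{|q\times F|^2},$$
and define $\tau_1,\tau_2,\kappa_1,\kappa_2$ by
$$\ip{\sigma,a}=\tau_2a_1+\tau_1a_2+(\kappa_2-\kappa_1)a_3\quad(a\in\R^3),
\qquad\kappa_1+\kappa_2=-\ip{\sigma,r}.$$
Then
\begin{align*}
g&=\ip{\theta,\theta}=|q\,dt+F\,dy|^2+|q\times F|^2ds^2\\
\omega&=\ip{(\tau_1,\tau_2,0)+r\times\sigma,\,\theta}
\end{align*}
is Einstein-Weyl. The vector fields $\chi_1=\theta^{-1}(1,0,0)$ and
$\chi_2=\theta^{-1}(0,1,0)$ are congruences with divergences $\tau_j$ and
twists $\kappa_j$, and these satisfy the relations
\begin{equation}\label{rels}\begin{split}
q_1\tau_2+q_2\tau_1+q_3(\kappa_2-\kappa_1)&=0\\
\kappa_1+\kappa_2+r_1\tau_2+r_2\tau_1+r_3(\kappa_2-\kappa_1)&=0.
\end{split}\end{equation}

Conversely, let $\chi_1\neq\pm\chi_2$ be congruences on an Einstein-Weyl space
whose divergences and twists satisfy two independent linear relations. If the
angle between them is constant, they belong to a single hyperCR structure.
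Otherwise~\eqref{rels} holds for some $q\neq0$ and $r$. For any such $q$ and
$r$, the space and the congruences have the above form near every point where
$\chi_1\neq\pm\chi_2$ and the angle has nonzero differential.
\end{thm}

Every pair of phases other than $(\infty,\infty)$ is obtained from one of the
choices
\begin{align}
(b_1,b_2):&\qquad q=(-b_2,b_1,1),\quad r=(-b_2,-b_1,0),\label{bb}\\
(b,\infty):&\qquad q=(1,0,0),\quad r=(0,-2b,-1).\label{binf}
\end{align}
In the second case~\eqref{lin} reduces to a scalar equation on the sphere, and
we obtain the following deformation of~\eqref{CT}, which is the case $b=0$.

\begin{thm}\label{HCR}
Let $b\in\R$ and write $g_{S^2}=(1-x^2)(ds^2+dy^2)$, with $x=\tanh s$. For any
real solution $V(s,y)$ of
\begin{equation}\label{Veq}
V_{ss}+V_{yy}+4bxV_y+4b^2V=0,
\end{equation}
the Weyl space
\begin{align*}
g&=(1+4b^2)(z^2+V^2)\,g_{S^2}+\beta^2\\
\omega&=2bx\,dy-\frac{2\bigl((1+2b^2)z+bV\bigr)}{(1+4b^2)(z^2+V^2)}\,\beta\\
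\beta&=dz+(V_y+2bxV)\,ds+(2bxz-V_s)\,dy
\end{align*}
is Einstein-Weyl and hyperCR, and $\partial/\partial z$ is a congruence of
phase $b$. Every hyperCR space with a congruence of phase $b$ is locally of
this form on a dense open set.
\end{thm}

Our last result deals with a third congruence.

\begin{thm}\label{Three}
Let $B$ be an Einstein-Weyl space with three congruences of constant phase, no
two of which meet at a constant angle. Then one of the following holds.
\begin{enumerate}
\item All three are twist-free, so that $B$ is one of Ward's spaces
by~\textup{\cite{Toda}}.
\item $B$ is locally the round sphere, and each phase is $0$ or $\infty$.
\item No phase is $\infty$, and on a dense open set $B$ is locally isomorphic
to
\begin{equation}\label{Bb}\begin{split}
g&=2(1+x)\,dt^2+(1-x)(1+x+2b^2)\bigl(dy^2+2(1+x)\,ds^2\bigr)\\
\omega&=\frac{1-x}{1+x+2b^2}\bigl(b\,dy-(1+x)\,ds\bigr)
\end{split}\end{equation}
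for some $b\neq0$.
\end{enumerate}
In every case at least one of the three is twist-free. Conversely, the
space~\eqref{Bb} has two congruences of phase $b$ and a circle of twist-free
ones.
\end{thm}

Thus, if we ignore signs and count a hyperCR structure once, an Einstein-Weyl
space has at most two twisting congruences of constant phase. It also follows
that the spaces of Theorem~\ref{HCR} with $b\neq0$ are never Toda, so that none
of them is among the spaces~\eqref{CT}. Similarly the spaces given
by~\eqref{bb} with $b_1b_2\neq0$ are never hyperCR, and are Toda only in the
case~\eqref{Bb}.

In section~\ref{pairs} we find the structure equations of a pair of
congruences, and in section~\ref{solns} we integrate them to prove
Theorem~\ref{Main}. Section~\ref{hcr} contains the proof of Theorem~\ref{HCR}
and the resulting solutions of the Toda equation. These three sections are
elementary. Theorem~\ref{Three} is proved in section~\ref{three} by studying
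meromorphic functions on the minitwistor space.

\section{Pairs of congruences}\label{pairs}

We work in a gauge and identify vectors with $1$-forms, so that
$({*\alpha})(X,Y)=\ip{\alpha,X\times Y}$. For a function $w$ which scales like
$\tau$ and $\kappa$ we put $Dw=dw-w\omega$. Let $\theta$ be the tautological
vector-valued $1$-form. Since $D$ is torsion-free,
$d^\nabla\theta+\omega\wedge\theta=0$. We shall often use the identities
$$(\alpha\wedge\theta)(X,Y)=(X\times Y)\times\alpha,\qquad
\alpha\wedge{*\theta}={*\alpha}\wedge\theta=\alpha\otimes\vol.$$

\subsection{Curvature}
Write the curvature of $\nabla$ as $R_{X,Y}Z=\cR(X\times Y)\times Z$. The
Bianchi identity $R\wedge\theta=-d\omega\wedge\theta$ says that
$$\cR(n)=Q(n)+\tfrac12({*d\omega})\times n$$
with $Q$ symmetric. The space is Einstein-Weyl iff $Q$ is a multiple of the
identity.

If $\chi$ is a congruence, then as a $1$-form it satisfies
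$d\chi+\omega\wedge\chi=2\kappa\,{*\chi}$. Applying $d^\nabla$ to~\eqref{sfg}
therefore gives
$$\cR(n)\times\chi=(n\times D\tau)^\perp+\chi\times(n\times D\kappa)
+(\kappa^2-\tau^2)\,\chi\times n+2\tau\kappa\,n^\perp,$$
where $\perp$ denotes the component orthogonal to $\chi$. Taking first
$n\perp\chi$ and then $n=\chi$, we obtain the following equations
(cf.~\cite{CP}):
\begin{align}
Q(n)^\perp&=(D_\chi\tau+\tau^2-\kappa^2)\,n\qquad(n\perp\chi)\label{c1}\\
\tfrac12\ip{*d\omega,\chi}&=D_\chi\kappa+2\tau\kappa\label{c2}\\
Q(\chi)^\perp&=-(D\tau)^\perp-\chi\times(D\kappa-\tfrac12{*d\omega}).\label{c3}
\end{align}
For a divergence-free congruence on an Einstein-Weyl space, they reduce to the
equations of~\cite{GT}:
\begin{equation}\label{GT}
Q=-\kappa^2\,\mathrm{id},\qquad D\kappa=\tfrac12{*d\omega}.
\end{equation}

\subsection{The structure equation}
Let $\chi_1,\chi_2$ be nowhere tangent congruences on a Weyl space, and put
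$$\ip{\chi_1,\chi_2}=x=\tanh s,\qquad\nu=\chi_1\times\chi_2,\qquad
k=\kappa_1+\kappa_2,\qquad\xi=\tau_1\chi_1+\tau_2\chi_2.$$
Since $\nu\times\chi_1=\chi_2-x\chi_1$ and $\chi_2\times\nu=\chi_1-x\chi_2$,
the frame $\chi_1,\chi_2,\nu$ identifies each tangent space with $\R^3$,
equipped with the products~\eqref{prods}. Thus $\theta$ becomes a coframe
$(\theta^1,\theta^2,\theta^3)$, and each $a\in\R^3$ becomes a vector field.
Differentiating $\ip{\chi_1,\chi_2}$ with~\eqref{sfg} gives
\begin{equation}\label{ds}
ds=\tau_2\,\theta^1+\tau_1\,\theta^2+(\kappa_2-\kappa_1)\,\theta^3.
\end{equation}
We write $\sigma$ for the gradient of $s$. From~\eqref{sfg} and the product
rule for $\nu$ we also compute
\begin{align*}
\nabla_{\chi_1}\chi_2-\nabla_{\chi_2}\chi_1
&=(\tau_2+x\tau_1)\chi_1-(\tau_1+x\tau_2)\chi_2-k\nu\\
\nabla_{\chi_2}\nu-\nabla_\nu\chi_2&=-(\tau_2+x\tau_1)\nu-k(\chi_1-x\chi_2)\\
\nabla_\nu\chi_1-\nabla_{\chi_1}\nu&=(\tau_1+x\tau_2)\nu-k(\chi_2-x\chi_1).
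\end{align*}
The right hand sides are the values of $-\xi\wedge\theta-k\,{*\theta}$. Hence
the vanishing of the torsion of $D$ is the equation
\begin{equation}\label{str}
d\theta+\eta\wedge\theta=k\,{*\theta},\qquad\text{where}\quad\eta=\omega-\xi.
\end{equation}

This can be reversed. Suppose that a coframe $\theta$, functions $s,k$ and a
$1$-form $\eta$ satisfy $d\theta+\eta\wedge\theta=k\,{*\theta}$ for the metric
$\ip{\theta,\theta}$. Define $\tau_j,\kappa_j$ by~\eqref{ds} and
$\kappa_1+\kappa_2=k$. By~\eqref{ds}, there is a unique metric connection
$\nabla$ for which $\chi_1$ and $\chi_2$ satisfy~\eqref{sfg}. The computation
above then shows that $D=\nabla+\omega$ is torsion-free, where
$\omega=\eta+\xi$.

\begin{prop}\label{EW}
A Weyl space with two nowhere tangent congruences is Einstein-Weyl iff
\begin{equation}\label{harm}
d{*ds}+\eta\wedge{*ds}=0.
\end{equation}
In this case the $1$-forms $\eta$ and $\alpha_a=\ip{a\times\sigma,\theta}$, for
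$a\in\R^3$, satisfy
\begin{equation}\label{mono}
d\eta={*Dk},\qquad d\alpha_a=-{*D}\ip{\sigma,a}.
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{c1}, the quadratic form $Q$ is a multiple of the metric on each of
the planes $\chi_j^\perp$. The two multiples agree, since both planes contain
$\nu$. Therefore
$$Q=c'\,\mathrm{id}+c\,(\chi_1\otimes\chi_2+\chi_2\otimes\chi_1)$$
for some functions $c,c'$, and the Einstein-Weyl equation is $c=0$. Take the
inner product of~\eqref{c3} for $\chi_1$ with $\chi_2$, do the same with the
indices exchanged, and add. The terms in $d\omega$ cancel, leaving
$$-2c(1-x^2)=D_{\chi_1-x\chi_2}\tau_2+D_{\chi_2-x\chi_1}\tau_1
+D_\nu(\kappa_2-\kappa_1).$$
If we write~\eqref{ds} as $ds=\sum s_i\theta^i$, this says that
$-2c=\sum\ip{Ds_i,\theta^i}$.

Next, $*\theta=(\theta^{23}-x\theta^{31},\theta^{31}-x\theta^{23},\theta^{12})$
with $\theta^{ij}=\theta^i\wedge\theta^j$, and~\eqref{str} gives
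$d\theta^{ij}=-2\eta\wedge\theta^{ij}$. Since
$\vol=(1-x^2)\theta^1\wedge\theta^2\wedge\theta^3$, we have
$dx\wedge(\theta^{31},\theta^{23},0)=(\tau_1,\tau_2,0)\vol=\xi\wedge{*\theta}$.
It follows that $d{*\theta}=-(\eta+\omega)\wedge{*\theta}$, and so for any
function $w$,
\begin{equation}\label{dstar}
(d+\eta\wedge{})(w\,{*\theta})=Dw\wedge{*\theta}.
\end{equation}
Hence the left hand side of~\eqref{harm} is
$\sum Ds_i\wedge{*\theta^i}=-2c\,\vol$, which proves the first claim.

Applying $d+\eta\wedge{}$ to~\eqref{str} gives
$d\eta\wedge\theta=Dk\wedge{*\theta}$, that is, $d\eta={*Dk}$. For the last
equation we use the identity
\begin{equation}\label{id}
ds\wedge(a\times\theta)+a\,{*ds}=\ip{\sigma,a}\,{*\theta}+\alpha_a\wedge\theta,
\end{equation}
both sides of which take the value
$\ip{\sigma,a}n-\ip{a,n}\sigma+\ip{\sigma,n}a$ on $X,Y$, where $n=X\times Y$.
Apply $d+\eta\wedge{}$ to it. The derivative of the product $\times$ is a
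multiple of $ds$ and drops out, so by~\eqref{str} and~\eqref{harm} the left hand
side gives $-k(a\times\sigma)\vol$. The right hand side gives
$$D\ip{\sigma,a}\wedge{*\theta}+d\alpha_a\wedge\theta-k(a\times\sigma)\vol,$$
and the result follows.
\end{proof}

\begin{lem}\label{rankone}
If $s$ is not constant and $\tau_1,\tau_2,\kappa_2-\kappa_1$ span a one
dimensional space, then $\kappa_1+\kappa_2=0$.
\end{lem}

\begin{proof}
By~\eqref{ds} there are independent $a,v\in\R^3$ with $ds(a)=ds(v)=0$.
By~\eqref{str}, $[a,v]=\eta(a)v-\eta(v)a-k\,a\times v$, and so
$k\,ds(a\times v)=0$. Thus $k=0$ wherever $ds\neq0$.
\end{proof}

\section{The general solution}\label{solns}

We now prove Theorem~\ref{Main}, beginning with the converse. If $s$ is
constant, then $\tau_1=\tau_2=0$ and $\kappa_1=\kappa_2$ by~\eqref{ds}, so the
congruences belong to one hyperCR structure. Suppose it is not. The four
functions $\tau_1,\tau_2,\kappa_2-\kappa_1,k$ span a space of dimension at most
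two. The first three span a space of dimension one or two, and in either case
this space contains $k$, using Lemma~\ref{rankone} if the dimension is one. So
there are $q\neq0$ and $r$ with
$$\ip{\sigma,q}=0,\qquad k+\ip{\sigma,r}=0,$$
and these are the relations~\eqref{rels}.

Fix any such $q$ and $r$. By~\eqref{mono}, $\alpha_q$ and $\eta-\alpha_r$ are
closed. The forms $\xi$ and $\alpha_a$ do not depend on the gauge, whereas a
change of gauge adds an arbitrary exact form to $\omega$. We may therefore
choose, locally, a gauge and a function $y$ such that
$$\eta=\alpha_r,\qquad dy=-\alpha_q=\iota_q{*ds}.$$
By~\eqref{id} with $a=r$, the structure equation~\eqref{str} now becomes
\begin{equation}\label{A}
d\theta+ds\wedge(r\times\theta)+r\,{*ds}=0,
\end{equation}
while~\eqref{id} with $a=q$ reads
\begin{equation}\label{B}
dy\wedge\theta+ds\wedge(q\times\theta)+q\,{*ds}=0.
\end{equation}

Work near a point where $ds\neq0$. Then $dy\neq0$, since $q$ is orthogonal to
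$\sigma$. Both $\eta$ and $dy$ annihilate $\sigma$. Hence $*ds$ is closed,
by~\eqref{harm}, and $*ds$ and $y$ descend to an area form and a function on
the local quotient by the flow of $\sigma$. Consequently there is a function
$t$ with
$$*ds=dt\wedge dy,$$
and $(t,y,s)$ are oriented coordinates. From $ds(q)=dy(q)=0$ and
$\iota_q{*ds}=dy$ we see that $q=\partial/\partial t$. Thus
$\theta=q\,dt+F\,dy+H\,ds$ for some $\R^3$-valued functions $F$ and $H$.

Equation~\eqref{B} says precisely that $H=q\times F$. The coefficients of
$dt\wedge dy$, $dt\wedge ds$ and $ds\wedge dy$ in~\eqref{A} are then
\begin{equation}\label{coeffs}
F_t+r,\qquad q\times(F_t+r),\qquad F_s-q\times F_y+r\times F.
\end{equation}
These vanish iff $F=f(s,y)-tr$ and $f$ satisfies~\eqref{lin}. Since $\theta$ is
a coframe, $q\times F\neq0$, and the gradient of $s$ is
$q\times F/|q\times F|^2$. Finally $\omega=\xi+\alpha_r$, which is the stated
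formula.

For the direct statement, start with a solution of~\eqref{lin}. Where
$q\times F\neq0$, the form $\theta$ is a coframe and $\sigma$ is the gradient of
$s$. Evaluating $({*ds})(X,Y)=\ip{\sigma,X\times Y}$ on the coordinate vector
fields gives $*ds=dt\wedge dy$. The expressions~\eqref{coeffs} vanish,
so~\eqref{A} holds. By~\eqref{id} this is the structure equation with
$\eta=\alpha_r$ and $k=-\ip{\sigma,r}$, so we have a Weyl space with two
congruences, as described. It is Einstein-Weyl by Proposition~\ref{EW}, because
$*ds$ is closed and $\alpha_r(\sigma)=0$. The first relation in~\eqref{rels} is
$\ip{\sigma,q}=0$ and the second holds by definition. This completes the proof
of Theorem~\ref{Main}.

\section{HyperCR spaces and Toda solutions}\label{hcr}

In this section it is convenient to write $\hat v=v_2+iv_3$ for $v\in\R^3$, so
that
$$|v|^2=(v_1+xv_2)^2+(1-x^2)|\hat v|^2.$$

\subsection{HyperCR spaces}
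A congruence of finite phase cannot meet another congruence at a constant
angle, other than $0$ or $\pi$, by~\eqref{ds}. So to prove Theorem~\ref{HCR} we
only have to work out Theorem~\ref{Main} in the case~\eqref{binf}. With
$W=f_2-2bf_3$, equation~\eqref{lin} is
\begin{align*}
(f_1)_s&=x(f_3)_y-xf_1-W\\
(f_2)_s&=-(f_3)_y+f_1+xW\\
(f_3)_s&=(f_2)_y-2bf_1.
\end{align*}
Put $P=f_1+xf_2$ and $\hat f=(2b+i)(U+iV)$, with $U,V$ real. The system becomes
$$U_s=-(V_y+2bxV),\qquad P=U_y+2bxU-V_s,\qquad P_s=2b(1-x^2)(U+2bV).$$
Given $V$, the first two equations can always be solved locally for $U$ and
$P$. On substituting them into the third, $U$ cancels and we are left with
$$V_{ss}+(\partial_y+2bx)^2V+4b^2(1-x^2)V=0,$$
which is~\eqref{Veq}.

Now let $z=t+U$. Then $\hat F=(2b+i)(z+iV)$ and $q\times F=(xF_3,-F_3,F_2)$, so
that
$$\theta^1+x\theta^2=dt+(P+2bxt)\,dy=\beta,\qquad
\hat\theta=\hat F\,(dy+i\,ds).$$
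This gives the metric. Also
$(\tau_2,\tau_1,\kappa_2-\kappa_1)=(0,-F_3,F_2)/|\hat F|^2$, and therefore
$$\xi=-\frac{z+2bV}{(1+4b^2)(z^2+V^2)}\,\beta.$$
The component of $r$ along $q$ is $-2bx\,q$, and it contributes $2bx\,dy$ to
$\alpha_r$. The orthogonal component contributes
$\ip{\sigma,q\times r}\beta=-z\beta/(z^2+V^2)$, since $q\times r=(-x,1,-2b)$.
Adding these three terms gives $\omega$, and Theorem~\ref{HCR} follows.

When $b=0$, $V$ is harmonic and we may take $h=U+iV$ holomorphic. Then $P=0$,
$\beta=dt$, and we recover~\eqref{CT}. The linearity of the problem for general
$b$ has a four dimensional precedent in~\cite{Sub}, where Calderbank obtains
the hypercomplex structures with a compatible Einstein metric from linear
``affine monopole'' equations.

\subsection{Toda solutions}
The condition $\kappa_1=0$ corresponds to $r=(0,0,-1)$, with $q$ arbitrary. The
case $\hat q=0$ is~\eqref{CT}, so suppose $\hat q\neq0$. We have
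$r\times\theta=(\theta^2+x\theta^1,-\theta^1-x\theta^2,0)$, and the first two
components of~\eqref{A} show that $\theta^1+x\theta^2$ is closed, say equal to
$dz$. The last two components of~\eqref{A} and~\eqref{B} are
$$d\hat\theta=i({*ds}-i\,ds\wedge dz),\qquad
\hat q\,({*ds}-i\,ds\wedge dz)=-\bigl(dy+i(q_1+xq_2)\,ds\bigr)\wedge\hat\theta.$$
Hence $d\hat\theta=d\Lambda\wedge\hat\theta$, where
$\Lambda=(q_1s+q_2\log\cosh s-iy)/\hat q$, and we may define $z$, $\zeta$ and
$u$ by
$$dz=\theta^1+x\theta^2,\qquad d\zeta=e^{-\Lambda}\hat\theta,\qquad
e^u=(1-x^2)|e^\Lambda|^2.$$
Then $g=e^u|d\zeta|^2+dz^2$ and $\omega=2\tau_1dz=-u_zdz$. By~\cite{Ward}, the
Einstein-Weyl equation for such a structure is the Toda field equation
$4u_{\zeta\ol\zeta}+(e^u)_{zz}=0$. So each solution of~\eqref{lin} yields a
Toda solution by quadratures, and hence hyperK\"ahler and selfdual Einstein
metrics with a Killing field~\cite{LeBrun,Tod}.

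The use of $s$ and $y$ as independent variables is a hodograph transformation,
a device applied to the Toda equation in~\cite{Ward,FKS}, and we do not claim
that all these solutions are new. The point is that, together with~\eqref{CT},
they account for every non-flat Toda space having a second congruence which
satisfies a further linear relation.

\section{Three congruences}\label{three}

\subsection{Logarithmic forms on the minitwistor space}
By analyticity we may replace $B$ by a small convex ball about a generic point,
on which the congruences under discussion are nowhere tangent. The space $\cS$
of oriented geodesics in $B$ is then a connected complex surface, with an
antiholomorphic involution given by reversing orientations. The geodesics
through a point form a smooth rational curve of self-intersection two, which we
call a \emph{line}. Congruences correspond to holomorphic curves $C$ meeting
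each line once~\cite{Hitchin,CP}. We attach to $C$ the function
$\rho=\tau+i\kappa$. The conjugate curve $\ol C$ corresponds to $-\chi$, and its
function is $-\ol\rho$.

The next lemma is an explicit form of the relation between divisors and the
divergence and twist described in~\cite{CP}. By a \emph{logarithmic form} we
mean a closed meromorphic $1$-form with simple poles.

\begin{lem}\label{log}
Let $C_1,\ldots,C_n$ be disjoint curves of congruences, with functions
$\rho_i$, and let $c_i\in\C$.

\textup{(a)} If $\sum c_i=0$, there is a logarithmic form with residue $c_i$
along $C_i$ and no other poles iff $\sum c_i\rho_i=0$. It is unique. If the
$c_i$ are integers, it is the logarithmic derivative of a meromorphic function
with divisor $\sum c_iC_i$.

\textup{(b)} If $\sum c_i=4$ and $\sum c_i\rho_i=0$, there is a multivalued
nonvanishing holomorphic $2$-form on the complement of the $C_i$, whose branches
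differ by constant factors, and which near $C_i=\{z_i=0\}$ is $z_i^{-c_i}$ times
a nonvanishing holomorphic $2$-form.
\end{lem}

\begin{proof}
Choose an orthonormal frame on $B$ and a stereographic coordinate $\lambda$ on
the unit sphere bundle, so that $C_i$ is given by a finite function
$\lambda=a_i$. A vector $X$ determines the conformal vector field
$n\mapsto X-\ip{X,n}n$ on the sphere, whose $\lambda$ component is quadratic in
$\lambda$. This defines a $1$-form
$\Theta=\Theta_0+\Theta_1\lambda+\Theta_2\lambda^2$, where the $\Theta_j$ are a
complex coframe on $B$. The connection $\nabla$ is given by $\Pi=d\lambda+A$,
with $A$ also quadratic in $\lambda$. The forms $\Theta$ and $\Pi$ span the
pullback of the $(1,0)$-forms on $\cS$, and so they generate a differential
ideal.

Let a prime denote $\partial/\partial\lambda$. Since $D$ is torsion-free,
$d\Theta=\Pi\wedge\Theta'-(\omega+A')\wedge\Theta$. Also $d\Pi=\Pi\wedge A'+R$,
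where the curvature term $R$ does not involve $d\lambda$, so that integrability
gives $\Theta\wedge R=0$. Hence
\begin{equation}\label{dvol}
d(\Theta\wedge\Pi)=-(\omega+2A')\wedge\Theta\wedge\Pi.
\end{equation}
Equation~\eqref{sfg} says that $da_i+E_i(a_i)=0$, where $E_i=A-\rho_i\Theta$.
As $E_i$ is quadratic, it follows that
\begin{equation}\label{dlog}
d\log(\lambda-a_i)=\frac{\Pi-\rho_i\Theta}{\lambda-a_i}
-\tfrac12A'+\tfrac12\rho_i\Theta'-\tfrac12E_i'(a_i).
\end{equation}
Let $\gamma=\frac12\sum c_iE_i'(a_i)$, a $1$-form on $B$. Note that a $1$-form
or $2$-form on $B$ which lies in the ideal is zero, since its wedge product
with each $\Theta_j$ vanishes.

(a) If $\sum c_i\rho_i=0$, then $\sum c_i\,d\log(\lambda-a_i)+\gamma$ lies in
the ideal by~\eqref{dlog}. So does its derivative $d\gamma$, which is therefore
zero. The form thus descends to the required logarithmic form on $\cS$. It is
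the logarithmic derivative of $e^{\int\gamma}\prod(\lambda-a_i)^{c_i}$.

Conversely, if $\varphi$ is such a form, then
$\varphi-\sum c_i\,d\log(\lambda-a_i)$ is smooth and closed on the sphere
bundle. Its restriction to each fibre is holomorphic, hence zero, and so it is
a form on $B$. This proves uniqueness. By~\eqref{dlog} it also gives
$(m\Theta'+\delta)\wedge\Theta=0$ for some $1$-form $\delta$ on $B$, where
$m=\sum c_i\rho_i$. The coefficients of $1$ and $\lambda^2$ are
$(\delta+m\Theta_1)\wedge\Theta_0$ and $(\delta-m\Theta_1)\wedge\Theta_2$, and
their vanishing forces $m=0$.

(b) The form $\Omega=\prod(\lambda-a_i)^{-c_i}\,\Theta\wedge\Pi$ is regular and
nonzero at $\lambda=\infty$. By~\eqref{dvol} and~\eqref{dlog},
$d\Omega=(\gamma-\omega)\wedge\Omega$. Differentiating again shows that
$\gamma-\omega$ is closed. Hence $e^{\int(\omega-\gamma)}\Omega$ is closed and
descends to $\cS$.
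\end{proof}

If $\chi_j$ has finite phase $b_j$, put $p_j=2-2ib_j$. Then $p_j\rho_j$ is real,
so part (b) gives a $2$-form $\Omega_j$ with exponents $-p_j$ and $-\ol p_j$
along $C_j$ and $\ol C_j$. For two such congruences we set
$\varphi_{jl}=d\log(\Omega_j/\Omega_l)$.

\subsection{Meromorphic functions}
We need two known results. The first is a theorem of Lvovski~\cite{Lv}: if a
connected complex surface contains a smooth rational curve of positive
self-intersection, then its field of meromorphic functions is $\C$, $\C(T)$ or
$\C(T_1,T_2)$. We apply this to the field $\cK$ of $\cS$. In the last case
$dT_1\wedge dT_2\neq0$. Otherwise $T_2$ would locally be a function of $T_1$,
and the polynomial relation between their restrictions to a generic line would
hold identically.

The second is the classical fact that a closed rational $1$-form on $\C^n$ may
be written $\sum c_l\,d\log f_l+df_0$, with $c_l\in\C$ and $f_l$ rational
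(see~\cite{CM}). Call a $1$-form on $\cS$ \emph{rational} if it lies in the
$\cK$-span of $d\cK$. A closed rational form on $\cS$ then has such an
expression with $f_l\in\cK$. On dropping $df_0$ and replacing each $c_l$ by its
real or imaginary part, we obtain the following principle.

\begin{quote}
\emph{The real parts of the residues of a closed rational form on $\cS$ are the
residues of a logarithmic form, and so are the imaginary parts.}
\end{quote}

We shall also use the following observation. Suppose $\cK=\C(T)$ and that
$\varphi$ is a closed meromorphic $1$-form which is not rational. Then
$dT\wedge\varphi\neq0$, and any closed meromorphic $1$-form may be written
\begin{equation}\label{split}
c\,\varphi+N(T)\,dT,\qquad c\in\C,\quad N\in\C(T).
\end{equation}
Indeed both coefficients lie in $\C(T)$, and closedness makes the first one
constant.

\begin{lem}\label{twisting}
Suppose that $\chi_1$ has finite nonzero phase.

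\textup{(a)} The field $\cK$ is $\C$ or $\C(T)$.

\textup{(b)} If $\chi_2\neq\pm\chi_1$ has finite phase, then $\varphi_{12}$ is
not rational.

\textup{(c)} If such a $\chi_2$ exists and $\cK=\C(T)$, then $T$ is constant
\textup(possibly infinite\textup) on $C_1$ and on $\ol C_1$.
\end{lem}

\begin{proof}
(a) If $\cK=\C(T_1,T_2)$, every meromorphic $1$-form is rational, in particular
the logarithmic derivative of $\Omega_1/(dT_1\wedge dT_2)$. The imaginary parts
of its residues are $2b_1$ along $C_1$, $-2b_1$ along $\ol C_1$, and zero
elsewhere. Lemma~\ref{log}(a) gives $b_1\tau_1=0$, which is false.

(b) If $\varphi_{12}$ is rational, the real parts of its residues give
$\kappa_1=\kappa_2$, that is, $b_1\tau_1=b_2\tau_2$. Lemma~\ref{rankone} then
gives $\kappa_1+\kappa_2=0$. So $\kappa_1=0$, which is false.

(c) The involution of $\cS$ preserves $\cK$, so $T$ is constant on both curves
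or on neither. If on neither, then $dT\wedge\varphi_{12}$ has a simple pole
along each. Write the logarithmic derivative of
$\Omega_1/(dT\wedge\varphi_{12})$ in the form~\eqref{split}, with
$\varphi=\varphi_{12}$. The term $N(T)\,dT$ has no pole along $C_1$ or
$\ol C_1$, so comparing residues gives $1-p_1=-cp_1$ and
$1-\ol p_1=-c\,\ol p_1$. Hence $p_1=\ol p_1$, which is false.
\end{proof}

We now prove Theorem~\ref{Three}. Let $\chi_1,\chi_2,\chi_3$ be the three
congruences.

\subsection{The hyperCR case}
Suppose that $\tau_3=0$. By Lemma~\ref{log}(a) there is a meromorphic function
$G_3$ with divisor $C_3-\ol C_3$. It has degree one on each line.

Suppose first that $\tau_2=0$ too. Then $\kappa_2\neq\kappa_3$ by~\eqref{ds},
so~\eqref{GT} gives $\kappa_2=-\kappa_3\neq0$ and $d\omega=0$. Thus $B$ is
locally the round sphere. There is no third possible value for the twist, so
$\chi_1$ has finite phase. If $\cK$ were $\C(T)$, the degree one functions
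$G_2$ and $G_3$ would be related by a M\"obius transformation. Then $C_2-C_3$
would be the divisor of a function, giving $\kappa_2=\kappa_3$. So
$\cK=\C(T_1,T_2)$, and $\chi_1$ is twist-free by Lemma~\ref{twisting}(a). This
is case (2).

Suppose instead that $\chi_1$ and $\chi_2$ both have finite phase. If
$b_1\neq0$, Lemma~\ref{twisting} shows that $\cK=\C(T)$ and that $G_3$ is
constant on $C_1$ and on $\ol C_1$. A M\"obius transform of $G_3$ then has
divisor $C_1-\ol C_1$, so $\tau_1=0$, a contradiction. Thus $b_1=0$, and
likewise $b_2=0$. By~\eqref{c2}, $*d\omega$ is orthogonal to $\chi_1$ and
$\chi_2$. Theorem~\ref{Main} applies to this pair with $q=(0,0,1)$ and $r=0$.
It shows that $g$ and $\omega$ are invariant under $\nu=\partial/\partial t$,
and that $\omega(\nu)=0$. By~\eqref{GT}, $\kappa_3$ is invariant too, and
$\ip{*d\omega,\nu}=2D_\nu\kappa_3=0$. Hence $d\omega=0$ and $B$ has constant
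curvature. We are in case (1) if $\kappa_3=0$, and in case (2) otherwise.

\subsection{Three finite phases}
Suppose now that the phases are finite and not all zero. We claim that one of
them is zero, and that $B$ has a pair of congruences of finite nonzero phase
whose functions $\rho$ sum to zero.

We first exclude $\cK=\C$. In that case
$\Upsilon=\varphi_{12}\wedge\varphi_{13}$ is nonzero, and every meromorphic
$1$-form is a constant linear combination of $\varphi_{12}$ and $\varphi_{13}$.
Applying this to $d\log(\Omega_1/\Upsilon)$, we find that $\Upsilon$ is a
constant multiple of $\prod\Omega_j^{\delta_j}$, where $\sum\delta_j=1$. But
$\Upsilon$ is meromorphic with at most simple poles, so $\delta_jp_j$ and
$\delta_j\ol p_j$ are integers not exceeding $1$. Thus $\delta_j=0$ if
$b_j\neq0$, and $\delta_j\leq\frac12$ if $b_j=0$. Two of the congruences, say
$\chi_j$ and $\chi_l$, must then be twist-free. By Lemma~\ref{log}(a),
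$C_j+\ol C_j-C_l-\ol C_l$ is the divisor of a function, contradicting $\cK=\C$.

So $\cK=\C(T)$, by Lemma~\ref{twisting}(a). The span of $\varphi_{12}$ and
$\varphi_{13}$ consists of the logarithmic forms $\varphi_\mu$ with residues
$\mu_jp_j$ along $C_j$ and $\mu_j\ol p_j$ along $\ol C_j$, where $\mu\in\C^3$
and $\sum\mu_j=0$. By Lemma~\ref{twisting}(b) and~\eqref{split}, the rational
ones form a one dimensional subspace. The real structure of $\cS$ preserves
rationality and sends $\varphi_\mu$ to $\varphi_{\ol\mu}$. Hence
$\varphi_\mu=N(T)\,dT$ for some real $\mu\neq0$.

Suppose that some $\mu_j$ vanishes, say $\mu_1$. Then $\varphi_{23}$ is
rational, so $b_2=b_3=0$ by Lemma~\ref{twisting}(b), and $b_1\neq0$. There is a
function $G$ with divisor $C_2+\ol C_2-C_3-\ol C_3$. It has degree two on each
line, and it is constant on $C_1$ by Lemma~\ref{twisting}(c). Its fibre through
$C_1$ is therefore $C_1+C_4$, where $C_4$ meets each line once and so defines a
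congruence. Shrinking $B$ if necessary, Lemma~\ref{log}(a) gives
$\rho_1+\rho_4=2i\kappa_3=0$, as claimed.

Suppose that no $\mu_j$ vanishes. The polar set of $N(T)\,dT$ is a union of
fibres of $T$, so these fibres partition the six curves $C_j,\ol C_j$. Within
one fibre the residues are proportional to the multiplicities, so their ratios
are positive. No fibre is a multiple of a single one of the curves, for its
conjugate would be another fibre, and Lemma~\ref{log}(a) would give $\tau_j=0$.

Relabel so that $\mu_3$ has the opposite sign to $\mu_1$ and $\mu_2$. The real
parts of the residues are $2\mu_j$, so the fibre through $C_3$ consists of
$C_3$ and $\ol C_3$. Hence $p_3/\ol p_3>0$, which means that $b_3=0$, and this
fibre is $m_3(C_3+\ol C_3)$. We may now assume $b_1\neq0$, so that $C_1$ and
$\ol C_1$ lie in different fibres. Each of these has at least two components.
After changing the sign of $\chi_2$ if necessary, the fibre through $C_1$ is
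therefore $m_1C_1+m_2C_2$, with $m_1,m_2>0$. Lemma~\ref{log}(a) gives
$m_1\rho_1+m_2\rho_2=2im_3\kappa_3=0$. Then Lemma~\ref{rankone} gives
$\kappa_1+\kappa_2=0$, so $m_1=m_2$ and $\rho_1+\rho_2=0$. This proves the
claim.

\subsection{The exceptional spaces}
It remains to find the spaces with congruences $\chi_1,\chi_2$ of phase
$b\neq0,\infty$ such that $\rho_1+\rho_2=0$. Such congruences are neither equal
nor opposite, since $\kappa_1\not\equiv0$. By~\eqref{ds},
$ds=\tau_2(\theta^1-\theta^2+2b\,\theta^3)$, which annihilates
$$q=(1,1,0)\qquad\text{and}\qquad\tilde q=(-b,b,1).$$
Apply Theorem~\ref{Main} with this $q$ and $r=0$. Since $f$ is orthogonal to
$\sigma$, we have $f=wq+v\tilde q$ for some functions $w$ and $v\neq0$.
Equation~\eqref{lin} reads $w_sq+v_s\tilde q=v_y\,q\times\tilde q$, so $v$ is
constant and $w=w(y)$. We absorb $w\,dy$ into $dt$ and rescale, reducing to
$f=\tilde q$. Now
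$$|q|^2=2(1+x),\quad|\tilde q|^2=(1-x)(1+x+2b^2),\quad\ip{q,\tilde q}=0,$$
while $q\times\tilde q=(1+x,-1-x,2b)$ and
$\tau_2=-\tau_1=1/(2+2x+4b^2)$. Substituting these gives~\eqref{Bb}.

Conversely, by Theorem~\ref{Main}, the space~\eqref{Bb} has two congruences of
phase $b$ with $\rho_1+\rho_2=0$. So there is a function $G$ with divisor
$C_1+C_2-\ol C_1-\ol C_2$. The product of $G$ with its conjugate under the real
structure has no zeros or poles, and so is constant. This constant is positive,
because on a line $G$ is a multiple of
$\prod_{j=1}^2(\lambda-a_j)/(1+\ol a_j\lambda)$ and the involution is
$\lambda\mapsto-1/\ol\lambda$. Hence a circle of fibres of $G$ is invariant
under the involution. Each of them has the form $C+\ol C$, and its congruence
has $2i\kappa=\rho_1+\rho_2=0$. This completes the proof of
Theorem~\ref{Three}.

\section{Additional remarks}

Equation~\eqref{lin} can be solved with arbitrary analytic data $f(0,y)$. The
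substitution $t\mapsto t+w(y)$ replaces $f$ by $f-wr+w'q$, so for every $q$ and
$r$ the spaces depend on two real functions of one variable. This is the same
freedom as the holomorphic function in~\eqref{CT}. One relation in place of two
would not lead to a classification of this kind. Every Einstein-Weyl space has
many local congruences~\cite{CP}, so the single relation $\kappa_1=0$ already
allows the general solution of the Toda equation.

Theorem~\ref{Main} also includes spaces with a congruence whose phase is not
constant. For instance the spaces with geodesic symmetry of~\cite{CP}, which
are the conformal infinities of the Einstein metrics in~\cite{CT}, satisfy
$\tau_2=0$ and $\kappa_1+\kappa_2=0$. They are obtained from $q=(1,0,0)$ and
$r=0$. On all our spaces, equation~\eqref{mono} supplies abelian monopoles
together with their potentials. By~\cite{JT}, the metric
$$\ip{\sigma,a}^2g+(d\psi-\alpha_a)^2$$
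is therefore selfdual, for a suitable orientation, wherever
$\ip{\sigma,a}\neq0$. It is algebraic in $t$, $x$ and $f$.

Our results are local, and we have not described the spaces at points where the
congruences are tangent or the angle between them is critical. We have also
used the positivity of the metric. In Lorentzian signature the congruences, or
the vectors $q$ and $\sigma$, can be null, and these cases would need a
separate treatment.

\end{document}
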